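\documentclass[10pt,twocolumn,prb,letterpaper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title{Shoulders of the zero-bias anomaly at arbitrarily strong disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shoulders have been observed at the edges of the memory-dip of an
electron-glass, in a regime where disorder exceeds the interaction and
classical simulations show none. We prove that such shoulders occur in the
density-of-states of spinless localized electrons however strong the disorder
is, provided the electrons both repel and tunnel. For any summable repulsion,
including the Coulomb interaction in a gated film, the leading strong-disorder
form of the zero-bias anomaly is obtained in closed form. The error bound is
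uniform in the size of the many-body system and holds down to zero temperature.
In the ground state, with nearest-neighbor tunneling $t$ and repulsion $V$, the
shoulders peak at $\pm(V+2|t|)$, and their height relative to the dip tends to
a constant as the disorder grows. They can rise above the maximum of the bare
density-of-states. This is impossible without interaction, and we show that in
equilibrium it is also impossible without tunneling, at any disorder. The
shoulders need no charge-ordering. They vanish at a finite level-broadening,
while the dip survives.
\end{abstract}
\maketitle

\section{Introduction}

Repulsion between localized electrons depletes the single-particle
density-of-states $\rho(\eps)$ near the chemical potential \cite{ES}. This
zero-bias anomaly (ZBA) is widely held to underlie the memory-dip seen in the
field-effect of electron-glasses \cite{MD}.

Ovadyahu found that in amorphous indium-oxide of low carrier-concentration the
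memory-dip is flanked by two shoulders \cite{Ov}. They rise above the sloping
background, move with the equilibrium gate-voltage, and return on relaxation
after being erased. He conjectured that they are an excess of $\rho(\eps)$ due
to a correlated arrangement of the charges. The difficulty is that the
classical simulations quoted in \cite{Ov} show shoulders only when the disorder
$W$ is much smaller than the Coulomb energy $E_C$, with a visibility that falls
exponentially with $W$. His estimate for the samples is $W/E_C\approx6$. He
asked what the simulations lack, and suggested hybridization as one candidate.
He also asked whether crystallinity matters, and whether the loss of the
shoulders at higher concentration is a phase-transition.

Tunneling has been added to the Coulomb-glass in Hartree--Fock and
exact-diagonalization studies \cite{QCG,Pino}. Pino, Somoza and Ortu\~no
attributed a widening of the gap to level repulsion \cite{Pino}; see also
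\cite{LO}. Interacting resonant pairs are familiar from the theory of the ac
conductivity \cite{pairs}. Closest to the present work are the two-site
ensembles of Wortis, Atkinson and collaborators \cite{WA,WF}. These are built on
the Anderson--Hubbard model, with intersite repulsion included in \cite{WF},
and they show a ZBA with peaks at its edges. Their relevance to a lattice was
argued from their similarity to numerical results. For a classical gated film,
Blanter and Raikh obtained a shallow gap from an approximate rate equation
\cite{BR}. We know of no controlled result on the existence of shoulders in a
macroscopic, strongly disordered system.

Here we derive the line-shape of the full many-body problem at large $W$, with
an error bound, for any ratio of tunneling to interaction. It shows that
hybridization is sufficient for shoulders at arbitrarily strong disorder. A
second, exact argument shows that it is necessary for a pile-up above the bare
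band. All results concern $\rho(\eps)$. Its identification with the measured
conductance curve is taken over from \cite{Ov} and is not derived.

\section{Model}

\subsection{The system}

Spinless electrons occupy a finite set of sites of arbitrary geometry, with
\begin{align}
H={}&\sum_i\phi_in_i-\sum_{i\ne j}t_{ij}c_i^\dagger c_j\nonumber\\
&+\tfrac12\sum_{i\ne j}V_{ij}(n_i-q)(n_j-q).
\end{align}
Energies are measured from the chemical potential. The matrices $t_{ij}$ and
$V_{ij}\ge0$ are real and symmetric, with zero diagonal. The $\phi_i$ are
independent with density $g(\phi)=p(\phi/W)/W$. Here $p$ is a bounded
probability density, twice continuously differentiable near $0$, with $p(0)>0$.
Gaussian and box distributions are included. We write $g_0=g(0)$ and denote the
disorder average by $\E$. The compensating charge $q$ is the probability that
$\phi_i<0$.

Put $\kappa_{ij}=|t_{ij}|+V_{ij}$. We assume that there is an energy $E_0$ with
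\begin{equation}
\sum_j\kappa_{ij}\le E_0\ \text{ for all }i,\qquad 0\le T\le E_0 .
\label{sum}
\end{equation}
In a gated film $V$ falls as $r^{-3}$ at large distance, so $E_0$ need not grow
with the area. We use units in which $E_0=k_B=1$.

Brackets $\av{\cdot}$ denote the Gibbs state, or its $T\to0$ limit, with weights
$p_m$ on the eigenstates of $H$. The Fermi function is $f$. The
density-of-states at a chosen site $0$ is
\[
\rho(\eps)=\E\sum_{m,n}(p_m+p_n)|\av{n|c_0^\dagger|m}|^2
\delta(\eps-E_n+E_m).
\]
A subscript $\eta$ denotes convolution with
$P_\eta(\eps)=\eta/[\pi(\eps^2+\eta^2)]$, that is, observation with resolution
$\eta>0$. Constants $C$, and those implied by $O(\cdot)$, depend at most on $p$
and $\eta$.

\subsection{Calculation techniques}

We use a locator expansion \cite{And} in the space of operators \cite{Mori}.
Define
\[
(A,B)=\av{A^\dagger B+BA^\dagger}
=\sum_{m,n}(p_m+p_n)A_{nm}^*B_{nm}
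\]
and $\|A\|^2=(A,A)\le2\|A\|_\op^2$. The map $L=[H,\cdot\,]$ multiplies $A_{nm}$
by $E_n-E_m$, so it is self-adjoint for this product. Let $z=\eps+i\eta$ with
$|\eps|\le1$. The resolvent $R=(z-L)^{-1}$ has norm at most $1/\eta$, and
\[
\rho_\eta(\eps)=-\pi^{-1}\,\mathrm{Im}\,\E\G,\qquad
\G=(c_0^\dagger,Rc_0^\dagger).
\]
The $c_i^\dagger$ are orthonormal and obey
\begin{equation}
(L-\phi_i)c_i^\dagger=\sum_j\big[V_{ij}(n_j-q)c_i^\dagger-t_{ij}c_j^\dagger\big].
\label{eom}
\end{equation}
The right-hand side has operator norm at most $1$. Three estimates will be
needed. None assumes a spectral gap or localization of the many-body states.

\emph{Approximate detailed balance.} If $(L-\omega)A=B$ with $\omega\ne0$ real,
then
\begin{equation}
\begin{split}
|\av A|&\le\|B\|/|\omega|,\\
\big|\av{AA^\dagger}-f(\omega)\|A\|^2\big|&\le\|A\|\,\|B\|/|\omega| .
\end{split}
\label{db}
\end{equation}
The first line follows from $\av{LA}=0$. For the second, let $\nu$ be the
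spectral measure of $L$ in the vector $A$. It has mass $\|A\|^2$, and
$\int(E-\omega)^2d\nu=\|B\|^2$. Since $p_n=f(E_n-E_m)(p_m+p_n)$, we have
$\av{AA^\dagger}=\int f\,d\nu$. Now
$|f(E)-f(\omega)|\le|E-\omega|/|\omega|$. For $\omega>0$ this is trivial when
$E\le0$, and follows from the convexity of $f$ on $[0,\infty)$ otherwise. The
case $\omega<0$ is symmetric. The Schwarz inequality completes the proof.

\emph{Sites far from the chemical potential are frozen.} Put
\[
\sigma_i=\theta(-\phi_i),\quad\delta n_i=n_i-\sigma_i,\quad
m_i=(1+|\phi_i|)^{-1}.
\]
Taking $A=c_i^\dagger$ gives $\av{\delta n_i^2}=\int|f-\sigma_i|\,d\nu$. By
(\ref{eom}), the region $|E-\phi_i|>|\phi_i|/2$ has mass at most $8/\phi_i^2$.
Elsewhere $|f-\sigma_i|\le e^{-|\phi_i|/2}$. Hence
\begin{equation}
|\av{\delta n_i}|=\av{\delta n_i^2}\le Cm_i^2 .
\label{frozen}
\end{equation}
In particular $\|Y\delta n_i\|\le Cm_i\|Y\|_\op$ if $Y$ commutes with $n_i$.
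For $W\ge2$ we also have
\begin{equation}
\begin{gathered}
\E m_i\le C\,\frac{\ln W}{W},\qquad \E m_i^2\le\frac CW,\\
\int|g(\phi_i)-g_0|\,m_i^2\,d\phi_i\le C\,\frac{\ln W}{W^2}.
\end{gathered}
\label{mom}
\end{equation}
These follow from $g\le C/W$ and $|g-g_0|\le CW^{-1}\min(1,|\phi|/W)$.

\emph{A cluster in frozen surroundings is nearly isolated.} Let $S$ consist of
one or two sites. Write $H=H_S+H_{\rm out}+H'$, where $H_S$ acts on $S$,
$H_{\rm out}$ acts on the other sites, and
\[
H'=\sum_{i\in S,\,k\notin S}\big[V_{ik}(n_i-q)\delta n_k
-t_{ik}(c_i^\dagger c_k+c_k^\dagger c_i)\big].
\]
Thus $H_S$ includes the potential of the frozen charges $\sigma_k-q$. Let
$\av\cdot_S$ and $R_S$ be its Gibbs state and resolvent, and $\gamma$ its
smallest level spacing. Put
\[
\Lambda=\prod_{i\in S}m_i^{-1},\qquad
\zeta=\sum_{i\in S,\,k\notin S}\kappa_{ik}m_k\le2 .
\]
We claim that for every operator $Y$ on $S$ with $\|Y\|_\op\le1$,
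\begin{equation}
\begin{split}
\|(R-R_S)Y\|&\le C\Lambda\zeta,\\
|\av Y-\av Y_S|&\le C\Lambda\zeta\,(1+\gamma^{-1}).
\end{split}
\label{iso}
\end{equation}

It suffices to treat $A=|\alpha\rangle\langle\beta|$, where $\alpha,\beta$ are
eigenstates of $H_S$ of definite particle number. Let
$\omega=E_\alpha-E_\beta$, so that $|\omega|\le C\Lambda$. Then
\[
(L-\omega)A=[H',A]=\sum_{k\notin S}
\big(Y_k\delta n_k+Z_kc_k^\dagger+Z_k'c_k\big).
\]
Here $Y_k,Z_k,Z_k'$ act on $S$ and have operator norms at most
$C\sum_{i\in S}\kappa_{ik}$. The $Y_k$ terms have total norm $O(\zeta)$ by
(\ref{frozen}). So do the other terms with $|\phi_k|<1$, since there $m_k>1/2$.
The rest are removed by a Schrieffer--Wolff step \cite{SW}:
\[
A'=A-\sum_{k\notin S,\ |\phi_k|\ge1}(Z_kc_k^\dagger-Z_k'c_k)/\phi_k .
\]
By (\ref{eom}) and the product rule,
$L(Z_kc_k^\dagger)=\phi_kZ_kc_k^\dagger+O(\Lambda\|Z_k\|_\op)$. The same holds
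for $Z_k'c_k$ with $-\phi_k$. Therefore
\[
\|A'-A\|_\op\le C\zeta,\qquad\|(L-\omega)A'\|\le C\Lambda\zeta .
\]
The first line of (\ref{iso}) now follows from $R_SA=A/(z-\omega)$ and
\[
RA'-\frac{A'}{z-\omega}=\frac{R(L-\omega)A'}{z-\omega}.
\]

For the second line apply (\ref{db}) to $A'$ with $\alpha\ne\beta$. Up to errors
of the size claimed, it gives $\av A=0$ and
$\pi_\alpha=f(\omega)(\pi_\alpha+\pi_\beta)$, where $\pi_\alpha$ is the
probability of $\alpha$ in the full state. Choose $\beta$ to be the ground state
of $H_S$. Then $1-f(\omega)\ge1/2$, so $\pi_\alpha=e^{-\omega/T}\pi_\beta$ to the
same accuracy. Normalization fixes $\pi_\beta$, and (\ref{iso}) is proved.

\section{Results and Discussion}

\subsection{The line-shape}

For a bond with tunneling $t$ and repulsion $V$, define
\begin{equation}
\begin{split}
F(s)&=\mathrm{sgn}(s)\sqrt{(s^2-4t^2)_+},\\
F_T&=F*(-f'),\\
X(\eps)&=\eps+u(\eps),\quad u(\eps)=\int_0^Vf(\eps+s)\,ds,
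\end{split}
\end{equation}
where $s_+=\max(s,0)$ and $F_0=F$. The contribution of the bond to the ZBA is
\begin{equation}
K(\eps)=F_T(X(\eps))+F_T(X(-\eps))-V .
\label{K}
\end{equation}
Let $\K$ be the sum of $K$ over the bonds $(0,j)$.

\textbf{Theorem 1.} \emph{For $W\ge2$, $|\eps|\le1$ and any $\eta>0$,}
\begin{equation}
\rho_\eta(\eps)=g_\eta(\eps)+g_0^2\,\K_\eta(\eps)+O(r/W^2),
\label{main}
\end{equation}
\emph{where $r=(\ln W/W)^{1/4}$. The error is uniform in the number of sites,
and in all couplings and temperatures obeying (\ref{sum}).}

The first term is the sloping background. The second is of order $W^{-2}$, and
is even about the chemical potential wherever that lies in the band. Any fixed
range of $\eps$ is covered by choosing $E_0$ larger.

At $T=0$, Eq.~(\ref{K}) reduces to
\begin{equation}
K(\eps)=F(|\eps|)-F\big((|\eps|-V)_+\big)-V .
\label{K0}
\end{equation}
For $t=0$ this is the triangular dip $-(V-|\eps|)_+$, the shape found in
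\cite{BR} up to a numerical factor. For $t\ne0$ the dip has a flat bottom,
$K=-V$ for $|\eps|\le2|t|$. Since $F'$ exceeds $1$ and decreases beyond $2|t|$,
$K$ then rises to a cusp,
\begin{equation}
K_{\max}=\sqrt{V^2+4|t|V}-V\ \text{ at }\ |\eps|=V+2|t|,
\label{peak}
\end{equation}
and falls to zero through positive values. This is the shoulder. Its height is
linear in $|t|$ for weak tunneling.

For example, let tunneling connect site $0$ only to $Z$ nearest neighbors, whose
repulsion $V$ is the largest of the $V_{0j}$. Measure heights from the
background, and take $W\to\infty$ and then $\eta\to0$. At $T=0$,
\begin{equation}
\frac{\text{shoulder height}}{\text{dip depth}}\to
\frac{Z\big(\sqrt{V^2+4|t|V}-V\big)}{\sum_jV_{0j}} .
\label{ratio}
\end{equation}
Disorder thus weakens the shoulder no faster than it weakens the dip.

At every temperature, for $V>0$, we shall show that $K(0)<0$ and
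\begin{gather}
\int K\,d\eps=-V^2,\qquad\int|K|\,d\eps\le V(V+8|t|),\label{area}\\
K(\eps)=V\big[\,2t^2/\eps^2+O(|\eps|^{-3})\big]\quad(|\eps|\to\infty).
\label{tail}
\end{gather}
The net area does not depend on $t$ or $T$. The weight in the shoulders is
therefore exactly the extra weight that tunneling removes from the dip. The tail
is positive for every bond with $t\ne0$, so a spread of bond lengths cannot
cancel it. This gives a statement for crystalline and amorphous systems alike.

\textbf{Corollary.} \emph{Suppose $\sum_jV_{0j}t_{0j}^2\ge s>0$. There are
$\eps_*,\eta_0,c>0$, depending only on $s$ and $p$, such that}
\[
\rho_\eta(\pm\eps_*)\ge g_\eta(\pm\eps_*)+c/W^2
\]
\emph{for $\eta\le\eta_0$ and all $W\ge W_0(s,p,\eta)$. If $p$ is maximal at
$0$, then also $\rho_\eta(\pm\eps_*)>\sup g$.}

Without interaction, Wegner's bound gives $\rho\le\sup g$ for any tunneling
\cite{Weg}. The corollary shows that repulsion violates this bound at every
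sufficiently large disorder.

\subsection{The origin of the shoulder}

The mechanism is simple. Tunneling removes pairs of levels with spacing below
$2|t|$ and piles them up just above it. Without interaction this leaves no trace
in a flat density-of-states. With interaction, the upper level is raised by $V$
when the lower one is occupied. This ties the pile-up to the chemical potential.
We now give the proof.

\subsubsection{Reduction of the many-body problem to pairs}

We may assume that $W$ is large, since otherwise (\ref{main}) holds by enlarging
the constant. Write $\kappa_j=\kappa_{0j}$ and
\begin{gather*}
h=\sum_jV_{0j}(\sigma_j-q),\quad
w_j=V_{0j}\delta n_jc_0^\dagger-t_{0j}c_j^\dagger,\\
a=(z-\phi_0-h)^{-1},\qquad b_j=(z-\phi_j)^{-1}.
\end{gather*}
Then $|a|\le Cm_0$ and $|b_j|\le Cm_j$. Equation (\ref{eom}) gives
$Rc_0^\dagger=a(c_0^\dagger+\sum_jRw_j)$. Using this relation and its
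counterpart for $R^*=(z^*-L)^{-1}$, we obtain the identity
\begin{equation}
\G=a+a^2\Big[\sum_j(c_0^\dagger,w_j)+\sum_{j,k}(w_j,Rw_k)\Big].
\label{id}
\end{equation}

By (\ref{frozen}), $(c_0^\dagger,w_j)=V_{0j}\av{\delta n_j}=O(\kappa_jm_j^2)$
and $\|\delta n_jc_0^\dagger\|\le Cm_j$. From
$Rc_k^\dagger=b_k[c_k^\dagger+R(L-\phi_k)c_k^\dagger]$ we get
$\|Rc_k^\dagger\|\le Cm_k$, and likewise for $R^*$. The same relation then gives
$(c_j^\dagger,Rc_k^\dagger)=b_j\delta_{jk}+O(m_jm_k)$. Together,
\[
(w_j,Rw_k)=t_{0j}^2b_j\delta_{jk}+O(\kappa_j\kappa_km_jm_k).
\]
Hence
\begin{equation}
\begin{split}
\G={}&a+\sum_jt_{0j}^2a^2b_j+\sum_j\Gamma_j\\
&+O\Big(m_0^2\sum_{j\ne k}\kappa_j\kappa_km_jm_k\Big),
\end{split}
\label{split}
\end{equation}
where
\begin{equation}
\begin{gathered}
\Gamma_j=a^2\big[(c_0^\dagger,w_j)+(w_j,Rw_j)-t_{0j}^2b_j\big],\\
|\Gamma_j|\le C\kappa_jm_0^2m_j^2 .
\end{gathered}
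\label{Gam}
\end{equation}

We average the four terms of (\ref{split}). The last is $O(\ln^2W/W^3)$ by
(\ref{mom}). So is the second, because $\int a^2d\phi_0=0$ allows us to replace
$g(\phi_0)$ by $g(\phi_0)-g_0$.

The first term contributes $\E g_\eta(\eps-h)$ to $\rho_\eta$. Split $p$ by a
smooth cutoff into a twice differentiable part and a part that vanishes near
$0$. On $[-2,2]$ these contribute $O(W^{-3})$ and $O(W^{-4})$ to $g_\eta''$.
Since $\E h=0$ and $|h|\le1$, the first term gives $g_\eta(\eps)+O(W^{-3})$.

For the third term take $S=\{0,j\}$, $t=t_{0j}$ and $V=V_{0j}$. Up to a
constant,
\[
H_S=xn_0+yn_j-t(c_0^\dagger c_j+c_j^\dagger c_0)+Vn_0n_j .
\]
The shifts $x-\phi_0$ and $y-\phi_j$ are at most $1$ in size. Like $\zeta$, they
depend only on the disorder outside $S$. Also $x+V\sigma_j=\phi_0+h$. Let
$\Gamma_j^S$ be (\ref{Gam}) evaluated with $\av\cdot_S$ and $R_S$. It obeys the
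bound in (\ref{Gam}) by the same argument. Since $w_j$ and $R_Sw_j$ act on $S$,
(\ref{iso}) gives
\[
|\Gamma_j-\Gamma_j^S|\le C\kappa_jm_0^2\,\Lambda\zeta(1+\gamma^{-1}).
\]
Take the geometric mean of this bound and that in (\ref{Gam}), with weights
$1/4$ and $3/4$:
\begin{equation}
|\Gamma_j-\Gamma_j^S|\le C\kappa_j\,m_0^{7/4}m_j^{5/4}\zeta^{1/4}
(1+\gamma^{-1/4}).
\label{interp}
\end{equation}

The levels of $H_S$ are $0$, $e_\pm$ and $x+y+V$, where
\[
e_\pm=\tfrac12\Big[x+y\pm\sqrt{(x-y)^2+4t^2}\Big].
\]
One spacing is at least $|x-y|$. The others are $|e_\pm|$, $|e_\pm+V|$ and
$|x+y+V|$, whose arguments have slope $1$ or $2$ under a common shift of $x$ and
$y$. The integral of $\gamma^{-1/4}$ over any unit square is therefore bounded
by a constant. Both powers of $m$ in (\ref{interp}) exceed $1$, so its average
over $\phi_0,\phi_j$ is at most $C\kappa_j\zeta^{1/4}/W^2$. Finally
$\E\zeta^{1/4}\le(\E\zeta)^{1/4}\le Cr$.

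In the average of $\Gamma_j^S$, replacing $g(\phi_0)g(\phi_j)$ by $g_0^2$ costs
$O(\kappa_j\ln W/W^3)$. Thus
\begin{equation}
\E\Gamma_j=g_0^2\,\E\!\iint\Gamma_j^S\,dx\,dy+O(\kappa_jr/W^2).
\label{red}
\end{equation}
The errors are summable over $j$, whatever the size of the system.

\subsubsection{Evaluation of the pair term}

Identity (\ref{id}) for the isolated pair reads
$\Gamma_j^S=\G_S-a-t^2a^2b_j$. Let $\G^0=[z-x-t^2/(z-y)]^{-1}$ be the pair
Green function at $V=0$. As functions of $x$, both $\G^0-a$ and $a^2$ decay as
$x^{-2}$ and have poles only in the upper half-plane. Their integrals vanish, so
\[
\int\Gamma_j^S\,dx=\int(\G_S-\G^0)\,dx .
\]

In terms of the two orbitals, $H_S=e_+n_++e_-n_-+Vn_+n_-$. The weight of orbital
$\pm$ on site $0$ is $\partial e_\pm/\partial x$. Therefore
\begin{gather*}
\G_S-\G^0=\sum_\pm\frac{\partial e_\pm}{\partial x}\,\av{n_\mp}_S\,k(e_\pm),\\
k(e)=\frac1{z-e-V}-\frac1{z-e}.
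\end{gather*}
The four Gibbs weights give $\av{n_\mp}_S=f(e_\mp+u(e_\pm))$, because
\[
u(e)=T\ln\frac{1+\exp(-e/T)}{1+\exp[-(e+V)/T]} .
\]

Fix $y$. As $x$ runs over the real line, $e_-$ covers $(-\infty,y)$ and $e_+$
covers $(y,\infty)$. We may thus use the level $e$ as integration variable. With
$v=y-e$, the characteristic equation gives $x=e+t^2/v$, and the other level lies
at $y+t^2/v$. Its occupation is $f(v+t^2/v+X(e))$. Since $\int k\,de=0$,
\begin{gather*}
\iint\Gamma_j^S\,dx\,dy=\int k(e)M(e)\,de,\\
M(e)=\int\big[f(v+t^2/v+X(e))-\theta(-v-e)\big]dv .
\end{gather*}
The order of integration may be exchanged because $k$ is integrable and the
integral defining $M$ converges absolutely, with a bound independent of $e$.
Indeed, outside $|v|\le|t|$ the argument of $f$ differs from $y$ by at most
$|t|+V$.

For $|s|>2|t|$ the two roots of $v+t^2/v=-s$ lie a distance $|F(s)|$ apart. For
$|s|<2|t|$ there are none. It follows that
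\[
\int\big[\theta(-v-t^2/v-s)-\theta(-v)\big]dv=-F(s).
\]
The Fermi function is a superposition of steps with weight $-f'$, so
\[
M(e)=e-F_T(X(e)).
\]
Since $M$ is bounded, we may shift $e$ in the first term of $k$:
\[
\int kM\,de=\int\frac{M(e-V)-M(e)}{z-e}\,de .
\]
The relation $f(s)+f(-s)=1$ gives $X(e-V)=-X(-e)$. As $F_T$ is odd, the
numerator is $K(e)$. Inserting this in (\ref{red}) and taking the imaginary part
proves Theorem 1.

At $T=0$ the proof does not require global equilibrium, which matters for a
glass. Take any stationary state with $\av{A^\dagger[H,A]}\ge0$ for every $A$
that is a sum of terms acting on at most three sites. If $(L-\omega)A=B$ with
$\omega<0$, then $|\omega|\av{A^\dagger A}\le\av{A^\dagger A}^{1/2}\|B\|$. For
$\omega>0$ the same applies to $A^\dagger$. Together with stationarity, this
gives (\ref{db}) and (\ref{frozen}) for all the operators used above. Theorem 1
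therefore holds in such metastable states too.

\subsubsection{Sum rule, tail and proof of the corollary}

The constants in this subsection do not depend on $\eta$. Let $D(s)=s-F(s)$ and
$D_T=D*(-f')$. The function $D$ is odd, nonnegative for $s>0$, zero at infinity,
and has total variation $8|t|$. We have $M=D_T\circ X-u$, where $X$ is
nondecreasing and $u$ falls from $V$ to $0$. So $M$ goes from $-V$ to $0$ with
total variation at most $V+8|t|$. Equation (\ref{area}) follows from
$K(\eps)=M(\eps-V)-M(\eps)$.

Since $-f'$ is even and decreases away from $0$, $D_T(s)\ge0$ for $s\ge0$. With
$0\le X(0)<V/2$ this gives $K(0)\le2X(0)-V<0$.

For large positive $\eps$, $K+V$ is the integral of $F_T'$ over
$[X(\eps-V),X(\eps)]$. This interval lies within $1$ of $\eps$ and has length
$V[1+O(e^{-\eps})]$. Now $F'(s)=1+2t^2/s^2+O(s^{-4})$, the function $F'-1$ is
integrable, and $-f'$ decays exponentially. Hence
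$F_T'(s)=1+2t^2/s^2+O(s^{-3})$. This gives (\ref{tail}), uniformly for
$|t|,V,T\le1$.

Under the hypothesis of the corollary, (\ref{tail}) gives $\K\ge s/\eps^2$ for
$|\eps|\ge\eps_1(s)$. Take $\eps_*=2\eps_1$ and $\eta\le\eps_1$. At least half
the weight of $P_\eta$ lies within $\eps_1$ of its center, and $\int|\K|\le C$.
Therefore
\[
\K_\eta(\pm\eps_*)\ge\frac{s}{18\eps_1^2}-C\eta .
\]
Choose $\eta$ small and then $W$ large in (\ref{main}). If $p$ is maximal at
$0$, then $g_0-g(\phi)\le CW^{-1}\min(1,\phi^2/W^2)$. This implies
$g_0-g_\eta(\pm\eps_*)\le C(\eta/W^2+\eps_*^2/W^3)$, and the same choice proves
the last assertion.

\subsection{Suppression of the shoulder}

\subsubsection{The classical limit}

The next result is exact at every disorder. It does not use (\ref{sum}), so it
covers the unscreened Coulomb interaction.

\textbf{Theorem 2.} \emph{If all $t_{ij}=0$, the equilibrium density-of-states
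obeys $\rho\le\sup g$, for any interaction, geometry, disorder strength and
temperature.}

Take $T>0$ and fix all site energies except $\phi_0$. Let $\tau$ be a
configuration of the other sites and $h_\tau$ its potential at site $0$. Let
$Q(\tau)$ be its Gibbs probability, and $Q_n(\tau)$ its probability conditional
on $n_0=n$. The $Q_n$ do not depend on $\phi_0$. The configuration contributes
to $\rho(\eps)$ when $\phi_0=\eps-h_\tau$. At that value, site $0$ is occupied,
given $\tau$, with probability $f=f(\eps)$. Hence
\[
fQ=\av{n_0}Q_1,\qquad(1-f)Q=(1-\av{n_0})Q_0 .
\]
Eliminating $\av{n_0}$ determines $Q$, and
\begin{equation}
\rho(\eps)=\E\sum_\tau g(\eps-h_\tau)
\Big[\frac f{Q_1(\tau)}+\frac{1-f}{Q_0(\tau)}\Big]^{-1}.
\label{cl}
\end{equation}
The harmonic mean is at most $fQ_1+(1-f)Q_0$, which sums to $1$. This proves the
bound for $T>0$, and it passes to the limit $T\to0$.

The harmonic mean is also a convex function of $f$. For a box distribution, in
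the range where every $\eps-h_\tau$ lies inside the box, $\rho$ is therefore a
convex function of the monotonic variable $f(\eps)$. It then has no hump at all.
In particular, the maxima at $\pm2.2T$ given by the classical rate equation of
\cite{BR} are absent in the Gibbs state. There is no conflict with simulations
at $W\ll E_C$, where the bare band is narrow and $\sup g$ is large.

\subsubsection{Level broadening}

Now regard $\eta$ as a phenomenological dephasing rate, and suppose that some
bond has $Vt^2>0$. There is a threshold $\eta_c$, with
\begin{equation}
2\pi\,\frac{\sum_jV_{0j}t_{0j}^2}{\sum_jV_{0j}^2}\le\eta_c<\infty ,
\label{thr}
\end{equation}
such that $\K_\eta$ is positive somewhere for $\eta<\eta_c$ and nowhere for
$\eta\ge\eta_c$. The net area of the anomaly is the same on both sides.

Since $P_\eta*P_{\eta'}=P_{\eta+\eta'}$, the values of $\eta$ for which
$\K_\eta\le0$ everywhere form a closed half-line, if there are any. Splitting
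the convolution at $\eps/2$ and using (\ref{area}) and (\ref{tail}) gives
\[
\lim_{\eps\to\infty}\eps^2\K_\eta(\eps)
=2\sum_jV_{0j}t_{0j}^2-\frac\eta\pi\sum_jV_{0j}^2 .
\]
This proves the lower bound.

For finiteness, split $\K$ at $|\eps|=b\ge1$. The outer part is at most
$(C/b)P_b$, with $C$ independent of $\eta$. We also have
$P_{b+\eta}\le(1+b/\eta)P_\eta$ and $|(\ln P_\eta)'|\le1/\eta$. Thus, at every
energy,
\[
\frac{\K_\eta}{P_\eta}\le\int_{-b}^b\K+(e^{b/\eta}-1)\int|\K|
+\frac Cb+\frac C\eta .
\]
Since $\int\K<0$, this is negative when first $b$ and then $\eta$ is large.

\subsection{Spatial correlations}

The same estimates give the charge correlations. For $j\ne0$,
\begin{equation}
\begin{split}
&\E\av{n_0n_j}-\E\av{n_0}\,\E\av{n_j}\\
&\qquad=-2q(1-q)\,g_0V_{0j}+O(r/W).
\end{split}
\label{corr}
\end{equation}
To see this, put $h_j=\sum_kV_{jk}(\sigma_k-q)$ and apply (\ref{iso}) to
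$S=\{j\}$, for which $\gamma=|\phi_j+h_j|$. Interpolating with (\ref{frozen}) as
before,
\[
\av{\delta n_j}=f(\phi_j+h_j)-\sigma_j
+O\big(m_j^{5/4}\zeta^{1/4}(1+\gamma^{-1/4})\big).
\]
The average over $\phi_j$ is $-g_0h_j$, with an error whose mean absolute value
is $O(r/W)$. Also, by (\ref{frozen}),
\[
\av{n_0n_j}=\sigma_0\sigma_j+\sigma_0\av{\delta n_j}
+\sigma_j\av{\delta n_0}+O(m_0m_j).
\]
Equation (\ref{corr}) follows from $\E h_j=0$ and
$\E\sigma_0h_j=q(1-q)V_{0j}$, and the same relations with $0$ and $j$
exchanged.

Interaction-induced correlations are thus present at strong disorder. They tend
to zero as $W$ grows, while the visibility (\ref{ratio}) does not. To leading
order they are also independent of $t$, so they are the same in systems with and
without shoulders. A shoulder is therefore not by itself evidence of
charge-ordering.

\subsection{Discussion}

Within this model, several of the questions raised in \cite{Ov} have definite
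answers. Tunneling supplies the ingredient that the classical simulations lack.
Crystallinity is not needed for a shoulder and does not prevent one. At fixed
couplings and sufficiently fine resolution, there is no disorder beyond which
the shoulder is lost. It does vanish at the finite broadening (\ref{thr}), so
its complete disappearance need not signal a phase-transition. This is
consistent with the suggestion in \cite{Ov} that infrared light acts through
dephasing.

Theorem 1 is asymptotic, and we have not estimated its constant. A check at
moderate disorder is possible for an ensemble of isolated pairs. Take a box of
width $W$, $q=1/2$ and $T=0$. Then $x$ and $y$ range over $[-B-V,B]$, with
$B=(W-V)/2$. For $0<\eps\le B-|t|$, the variables $(e,v)$ above express
$W^2\rho$ as a total length in $v$. Levels at $e=\eps$ with an empty partner
contribute
\[
B-\eps-\frac{t^2}{B-\eps}+F(\eps).
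\]
Levels at $e=\eps-V$ with an occupied partner contribute
\[
B+\eps-\frac{t^2}{B+\eps}-F\big((\eps-V)_+\big).
\]
Hence, exactly,
\[
\rho(\eps)=\frac1W+\frac1{W^2}\Big[K(\eps)-\frac{2Bt^2}{B^2-\eps^2}\Big].
\]
For $W=6V$ and $t=V/4$, the dip lies $17.5\%$ below the bare value and the
shoulder $5.6\%$ above it. Their ratio is $0.32$, against the limiting value
$\sqrt2-1\approx0.41$.

We have not shown that this mechanism is the one at work in indium-oxide. The
samples of \cite{Ov} are close to the Anderson transition and have a distant
gate, so they do not satisfy $W\gg E_0$. The model omits double occupancy and
correlations between site energies, and Theorem 2 covers neither. It also says
nothing about the erasure of the shoulder by a gate sweep, or about its slow
recovery. The mechanism does have signatures that a tunneling experiment on a
film with a nearby gate could test. The ratio of shoulder to dip should saturate
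as the disorder grows, and the outer flank should fall as $\eps^{-2}$. The width
of the shoulder should be set by $t$, $V$ and $T$, in which case it cannot be
used to measure $W$.

\end{document}
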